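\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Incompleteness of smooth minimally convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every dimension \(n\geq4\) we construct a bounded minimally convex domain with \(C^\infty\) boundary which is not complete in the minimal metric of Forstneri\v c and Kalaj. It is strongly minimally convex at all boundary points but one. No such example can have a real analytic boundary.
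\end{abstract}

\section{Introduction}

The \emph{minimal metric} of a domain \(\Omega\subset\R^n\), \(n\geq3\), is
\begin{equation}\label{metric}
g_\Omega(a,\xi):=\inf\big\{1/r>0\;:\; f(0)=a,\ f_x(0)=r\xi\big\},
\end{equation}
where \(f\) runs through the conformal harmonic maps from the unit disc \(\D\) to \(\Omega\). It was introduced by Forstneri\v c and Kalaj in \cite{FK} and is to minimal surfaces what the Kobayashi metric is to holomorphic curves. The infimum of the \(g_\Omega\)-lengths of the paths between two points is their \emph{minimal distance} \(\rho_\Omega\). The domain is \emph{complete hyperbolic} if \((\Omega,\rho_\Omega)\) is a complete metric space.

Suppose that \(\Omega\) is bounded and has a smooth boundary. Let \(\kappa_1\leq\dots\leq\kappa_{n-1}\) be the principal curvatures, with the sign that makes them positive for a ball. The domain is \emph{minimally convex}, or 2-convex, if
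\begin{equation}\label{minconv}
\kappa_1+\kappa_2\geq0\qquad\text{on }\partial\Omega,
\end{equation}
and it is \emph{strongly} minimally convex at the points where the inequality is strict. Condition \eqref{minconv} is necessary for completeness. Where it fails, a minimal disc touches the boundary from the inside, and the point of contact is at finite distance. See \cite[Lemma 3.13]{HL} and \cite[Section 2]{DF}.

Is \eqref{minconv} also sufficient? Drinovec Drnov\v sek and Forstneri\v c proved in \cite{DF} that a bounded domain is complete hyperbolic if it is convex, or if it is strongly minimally convex at every boundary point. In the latter case it is also Gromov hyperbolic, by \cite{Fia}. The case of the weak inequality was left open. It is known from \cite{For} that a conformal harmonic disc in \(\overline\Omega\) then lies either in \(\Omega\) or in \(\partial\Omega\), so the obstruction above cannot occur.

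We show that the answer is negative. Equality in \eqref{minconv} at a single point can destroy completeness.

\begin{theorem}\label{thm1}
Let \(n\geq4\). There are a bounded domain \(\Omega\subset\R^n\) with \(C^\infty\) boundary and a point \(p\in\partial\Omega\) with the following properties.
\begin{enumerate}[(i)]
\item \(\Omega\) is minimally convex, and strongly so at every boundary point except \(p\).
\item There are points \(p_k\in\Omega\) on the inner normal at \(p\) such that
\[p_k\to p\qquad\text{and}\qquad\sum_k\rho_\Omega(p_k,p_{k+1})<\infty.\]
\end{enumerate}
In particular, \(\Omega\) is not complete hyperbolic.
\end{theorem}

The boundary of such a domain cannot be real analytic:

\begin{theorem}\label{thm2}
Let \(n\geq3\) and let \(\Omega\subset\R^n\) be a bounded minimally convex domain with real analytic boundary. Then \(\Omega\) is complete hyperbolic.
\end{theorem}

Our construction needs \(n\geq4\), and we make no claim about \(C^\infty\) boundaries in \(\R^3\).

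The corresponding question for the Kobayashi metric of a smooth pseudoconvex domain is Problem 7.5.1 in \cite{List}. It was recently settled by Edigarian \cite{Edi}, who proved completeness for boundaries of finite type and gave a smooth counterexample in \(\C^3\). His example uses nodal holomorphic discs and builds on work of Forn\ae ss and Lee \cite{FL}. Our short proof of Theorem \ref{thm2} is an adaptation of his argument for completeness. A pseudoconvex example does not give Theorem \ref{thm1}, since pseudoconvexity is a condition on the complex tangent lines only, whereas \eqref{minconv} restricts \emph{every} tangent 2-plane.

The domain in Theorem \ref{thm1} is, near \(p\), an infinitely flat perturbation of the solid catenoid
\begin{equation}\label{solid}
\big\{(x,X)\in\R\times\R^{n-1}\;:\;|X|<\cosh x\big\}.
\end{equation}
Here \(-\kappa_1=\kappa_2=\dots=\kappa_{n-1}\). Because \(\kappa_2\) is a multiple eigenvalue when \(n\geq4\), the first variation of \(\kappa_1+\kappa_2\) is not linear. It is a superadditive operator \(\J\), built from the least eigenvalue of a partial Hessian, and we can therefore assemble the perturbation as a sum. The same device, that of controlling a nonlinear inequality by an extreme eigenvalue operator so that solutions may be added, was used by Brustad \cite{Bru} for the \(p\)-Laplacian.

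The operator \(\J\) does not see the mixed derivatives between \(x\) and the other variables. This leaves room for small rectangles in the boundary with the following property: travelling once around the rectangle, along four pieces of catenoids in \(\Omega\), one arrives \emph{closer to the boundary than one started}. The gain in one circuit is small, but the minimal length of the circuit is much smaller. We go around each rectangle many times and then move on to the next one.

The letters \(c\) and \(C\) denote positive constants that may change from line to line, and \(f\asymp g\) means \(cg\leq f\leq Cg\). Open Euclidean balls are written \(\B(a,R)\).

\section{Graphs over the catenoid}

\subsection{Preliminaries and notation}

We need three simple facts about the minimal distance.
\begin{itemize}
\item A conformal harmonic map \(\D\to\Omega\) does not increase distances when \(\D\) has the Poincar\'e metric \(|d\zeta|/(1-|\zeta|^2)\). See \cite[Section 2]{DF}. Thus, if \(f\) is a conformal harmonic map of the disc \(|\zeta-\zeta_0|<R\) into \(\Omega\), then
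\begin{equation}\label{disc}
\rho_\Omega\big(f(\zeta_0),f(\zeta)\big)\leq 2|\zeta-\zeta_0|/R\qquad\text{for }|\zeta-\zeta_0|\leq R/2.
\end{equation}
\item Applying this to flat discs, we get
\begin{equation}\label{ball}
\rho_\Omega(a,a')\leq 2|a-a'|/R\qquad\text{if }\B(a,R)\subset\Omega,\ |a-a'|\leq R/2.
\end{equation}
\item If \(\Omega\) is bounded, then \(\rho_\Omega(a,a')\geq c|a-a'|\), by the gradient estimate for bounded harmonic functions.
\end{itemize}

For \(y\in\R^{n-2}\) put \(m(y):=\sqrt{1+|y|^2}\) and \(\omega(y):=(1,y)/m(y)\in S^{n-2}\). In this chart the great circles are straight lines, and the round metric is
\[\sigma_y(\xi):=|d\omega_y(\xi)|^2=\big(1+O(|y|^2)\big)|\xi|^2.\]
Write \(q=(x,y)\in\R^{n-1}\) and
\[\Psi(q,t):=\Big(x,\ \Big(\cosh x-\frac{t}{m(y)}\Big)\omega(y)\Big),\qquad p:=\Psi(0,0).\]
The map \(\Psi\) is a diffeomorphism near the origin. In these coordinates \eqref{solid} is the set \(t>0\), and \(t\mapsto\Psi(0,t)\) is its inner normal at \(p\). For a smooth function \(v\) near \(0\in\R^{n-1}\) we consider, near \(p\), the region
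\[\Omega_v:=\{\Psi(q,t)\;:\;t>v(q)\}.\]
The pointwise size of the 2-jet of \(v\) is denoted by \([v]:=|v|+|Dv|+|D^2v|\).

\subsection{The operator \(\J\) and its properties}

\begin{definition}
With \(\cL v:=v_{xx}-2\tanh x\;v_x\), we set
\[\J v:=\cL v+\min_{\sigma_y(\xi)=1}D_y^2v(\xi,\xi).\]
\end{definition}

\begin{proposition}\label{propJ}
The operator \(\J\) has the following properties.
\begin{enumerate}[(1)]
\item \textbf{Superposition:} \(\J[v+\tilde v]\geq\J v+\J\tilde v\).
\item \textbf{Convexity:} There are constants \(\eta_0,C_0>0\) such that \(\Omega_v\) is strongly minimally convex at \(\Psi(q,v(q))\) whenever
\[|q|\leq\eta_0,\qquad [v](q)\leq\eta_0,\qquad \J v(q)>C_0[v](q)^2.\]
\end{enumerate}
\end{proposition}

\begin{proof}
The first claim holds because \(\J\) is a minimum of linear operators.

For the second, define \(V\) by \(V(x,\omega(y)):=v(x,y)/m(y)\) and let \(f:=\cosh x-V\). The boundary of \(\Omega_v\) is parametrized by \((x,\omega)\mapsto(x,f\omega)\), and \(\nu:=(-f_x,\ \omega-\nabla f/f)\) is an outer normal. Here \(\nabla\) and the indices \(i,j\) denote covariant derivatives on the sphere, in an orthonormal frame. The first fundamental form \(I\), and the second one multiplied by \(|\nu|\), which we call \(H\), are
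\begin{align*}
I_{xx}&=1+f_x^2, & I_{xi}&=f_xf_i, & I_{ij}&=f^2\delta_{ij}+f_if_j,\\
H_{xx}&=-f_{xx}, & H_{xi}&=-f_{xi}+\frac{f_xf_i}{f}, & H_{ij}&=f\delta_{ij}-f_{ij}+\frac{2f_if_j}{f}.
\end{align*}
The quantities \(f_i\), \(I_{xi}\) and \(H_{xi}\) are \(O([v])\). Orthonormalize the frame with respect to \(I\), starting with \(\partial_x\). In the new frame the mixed entries of \(H\) are still \(O([v])\), and its two diagonal blocks are, up to errors \(O([v]^2)\),
\[-\frac1{\cosh x}+\frac{\cL V}{\cosh^2x}\qquad\text{and}\qquad\frac{\delta_{ij}}{\cosh x}+\frac{V_{ij}+V\delta_{ij}}{\cosh^2x}.\]
The first block is close to \(-1\) and the second is close to the identity. Because of this gap, a rotation of size \(O([v])\) reduces the mixed entries to \(O([v]^2)\), and it changes the diagonal blocks only by \(O([v]^2)\). Hence
\[|\nu|(\kappa_1+\kappa_2)=\frac{\cL V+\lambda_{\min}(V_{ij}+V\delta_{ij})}{\cosh^2x}+O([v]^2).\]

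Now fix \(x\) and extend \(V\) to a function of \(X\) which is homogeneous of degree one. Its value at \(X=(1,y)\) is \(v(x,y)\). Its Euclidean Hessian equals \(V_{ij}+V\delta_{ij}\) on the tangent space of the sphere, is homogeneous of degree \(-1\), and annihilates the radial direction. Since \(d\omega_y(\xi)-(0,\xi)/m\) is radial, the value of the form \(V_{ij}+V\delta_{ij}\) on \(d\omega_y(\xi)\) is \(D_y^2v(\xi,\xi)/m\). We conclude that
\[|\nu|(\kappa_1+\kappa_2)=\frac{\J v}{m\cosh^2x}+O([v]^2).\qedhere\]
\end{proof}

\subsection{Travelling along catenoids}

An \emph{axial plane} is a set \(P=\R\times L\subset\R^{n-1}\), where \(L\) is an affine line in \(\R^{n-2}\). The surface \(t=0\) over an axial plane is a piece of an ordinary catenoid. Translates of these catenoids give the following estimate.

\begin{proposition}\label{travel}
Let \(v\) be smooth with \(v(0)=0\), and let \(\Omega\) be a domain that coincides with \(\Omega_v\) near \(p\). There are \(\eta_1,C>0\) such that the following holds. Let \(q,q'\) be points of an axial plane \(P\), let \(a,R>0\), and let \(\lambda(x,y)=b\cdot(1,y)\) with \(b\in\R^{n-1}\). Assume that
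\[\max\Big\{|q|,\ R,\ a,\ \frac{|q-q'|}{R},\ \frac{|b|^2}{a}\Big\}\leq\eta_1
\qquad\text{and}\qquad\lambda\geq v+a\quad\text{on }P\cap\B(q,R).\]
Then
\[\rho_\Omega\Big(\Psi(q,\lambda(q)),\Psi(q',\lambda(q'))\Big)\leq C\Big(\frac{|q-q'|}{R}+\frac{|b|^2}{a}\Big).\]
\end{proposition}

\begin{proof}
Write \(P=\R\times L\). The vectors \((1,y)\), \(y\in L\), span a 2-plane \(\Pi\subset\R^{n-1}\). Replacing \(b\) by its projection to \(\Pi\) does not change \(\lambda\) on \(P\), so we may assume that \(b\in\Pi\). If \(\bfe',\bfe''\) is an orthonormal basis of \(\Pi\), then
\[F(x+i\vartheta):=\big(x,\ \cosh x\,(\cos\vartheta\,\bfe'+\sin\vartheta\,\bfe'')-b\big)\]
is a conformal harmonic parametrization of the catenoid \(X\in\Pi\), \(|X+b|=\cosh x\). For \((x,y)\in P\cap\B(q,R)\), the ray with direction \(\omega=\omega(y)\) meets this catenoid at
\[|X|=-b\cdot\omega+\sqrt{\cosh^2x-|b|^2+(b\cdot\omega)^2}=\cosh x-\frac{\lambda}{m}+O(|b|^2).\]
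A piece of the catenoid is therefore a graph \(t=\tilde\lambda\) over \(P\cap\B(q,R)\), with \(|\tilde\lambda-\lambda|\leq C|b|^2\). If \(\eta_1\) is small, this piece lies in \(\Omega\). Moreover, the map that takes \((x,y)\) to the parameter \(x+i\vartheta\) of the corresponding point is then \(C^1\)-close to an isometry. Its image contains the disc of radius \(R/2\) about the image of \(q\), and \eqref{disc} yields
\[\rho_\Omega\Big(\Psi(q,\tilde\lambda(q)),\Psi(q',\tilde\lambda(q'))\Big)\leq C|q-q'|/R.\]
Since \(v\) is Lipschitz, \(\Omega\) contains the balls of radius \(ca\) about \(\Psi(q,\lambda(q))\) and \(\Psi(q',\lambda(q'))\). By \eqref{ball}, changing \(\tilde\lambda\) to \(\lambda\) at the two end points adds at most \(C|b|^2/a\).
\end{proof}

\section{Wells}\label{wells}

Split the variable \(y\) as \(y=(u,s)\in\R\times\R^{n-3}\). It is here that we need \(n\geq4\). For a function \(v=|s|^2\Phi(x,u)\) with \(\Phi=e^\psi\), and for small \(q\), the inequality \(\J v\geq0\) essentially asks for the positivity of
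\begin{equation}\label{Ndef}
\Delta\Phi-\frac{2\Phi_u^2}{\Phi}=\Phi\,\N[\psi],\qquad\text{where}\quad\N[\psi]:=\Delta\psi+\psi_x^2-\psi_u^2.
\end{equation}
We show that one can make \(\Phi\) extremely small near two points without losing this positivity. Note that
\begin{equation}\label{Nsum}
\N[\psi+w]\geq\N[\psi]+\N[w]-2|\nabla\psi||\nabla w|,
\end{equation}
and that \(\N\) scales like the Laplacian under dilations of the plane. In this section \(\zeta=(x,u)\), and \(\theta\in C_c^\infty(\D)\) is a fixed function with \(0\leq\theta\leq1\) and \(\theta=1\) for \(|\zeta|\leq1/2\).

\begin{lemma}[One well]\label{one}
For every \(K\geq1\) there are numbers \(0<\beta\leq1/12\), \(\eta>0\) and functions \(w_\tau\in C_c^\infty(\D)\), \(0<\tau\leq1\), such that, with \(r_\tau:=(|\zeta|^2+\tau^2)^{1/2}\),
\begin{gather}
|w_\tau-2\beta\log r_\tau|\leq C,\qquad|D^jw_\tau|\leq C_jr_\tau^{-j}\quad(j\geq1),\label{onea}\\
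\N[w_\tau]-K|\nabla w_\tau|\geq\eta r_\tau^{-2}-1/K\label{oneb}
\end{gather}
in \(\D\). The constants depend on \(K\) but not on \(\tau\).
\end{lemma}

\begin{proof}
Let \(0<\beta\leq1/12\), \(\mu:=e^{-2\beta}\) and \(Q:=x^2+\mu u^2+\tau^2\). Write \(r=r_\tau\). Then \(r^2/2\leq Q\leq r^2\) and \(|\nabla\log Q|\leq3/r\). Differentiation gives
\[\N[\beta\log Q]=\frac{2\beta}{Q^2}\Big((\mu-1+2\beta)x^2+\mu\big(1-\mu(1+2\beta)\big)u^2+(1+\mu)\tau^2\Big).\]
All three coefficients are positive, since \(1-2\beta<\mu<1/(1+2\beta)\). Thus \(\N[\beta\log Q]\geq\eta r^{-2}\) for some \(\eta=\eta(\beta)>0\).

Set \(W:=\beta\log Q+6K\beta r\). As \(\Delta r\geq1/r\) and \(|\nabla r|\leq1\), inequality \eqref{Nsum} gives
\[\N[W]-K|\nabla W|\geq\frac{\eta}{r^2}+\frac{K\beta(6-36\beta-3)}{r}-36K^2\beta^2-6K^2\beta\geq\frac{\eta}{r^2}-9K^2\beta.\]
We take \(w_\tau:=\theta W\), which clearly satisfies \eqref{onea}. For \(1/2\leq|\zeta|\leq1\) its first and second derivatives are bounded by an absolute constant times \(K\beta\). So we can choose \(\beta=\beta(K)\) with \(9K^2\beta\leq1/K\) such that the left-hand side of \eqref{oneb} is at least \(-1/(2K)\) in this annulus. After decreasing \(\eta\) so that \(\eta\leq1/(8K)\), we have \eqref{oneb} in all of \(\D\).
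\end{proof}

\begin{lemma}[Two wells]\label{two}
There is a number \(\gamma\geq2\) with the following property. Let \(0<\eps\leq1/8\) and
\[\zeta_0:=0,\qquad\zeta_1:=(2\eps,0),\qquad r(\zeta):=\min_{i=0,1}\big(|\zeta-\zeta_i|^2+\eps^{2\gamma}\big)^{1/2}.\]
Then there are \(w,\chi\in C_c^\infty(\D)\), \(0\leq\chi\leq1\), for which the following statements hold in \(\D\), with constants independent of \(\eps\).
\begin{enumerate}[(1)]
\item \(c\eps^\gamma\leq e^w\leq C\), and \(|D^jw|+|D^j\chi|\leq C_jr^{-j}\) for \(j\geq1\).
\item If \(|\nabla\psi|\leq2\) and \(\N[\psi]\geq1/2\), then \(\N[\psi+w]\geq cr^{-2}\).
\item \(e^w\geq c\eps^{1/6}\) on the support of \(\nabla\chi\).
\item For \(i=0,1\), we have \(e^w\leq C\eps^2\) and \(\chi=i\) in the disc \(|\zeta-\zeta_i|\leq\eps^\gamma\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(w^0_\tau\) and \(\beta_0\) come from Lemma \ref{one} with \(K=4\). For \(\psi\) as in (2), the inequalities \eqref{Nsum} and \eqref{oneb} give
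\begin{equation}\label{first}
\N[\psi+w^0_\tau]\geq cr_\tau^{-2}.
\end{equation}
If \(\tau\leq\eps\), then \(\eps\leq r_\tau\leq4\eps\) in the disc \(D':=\B(\zeta_1,\eps)\). There is therefore an absolute constant \(K_1\geq1\) such that
\begin{equation}\label{second}
\eps^2\N[\psi+w^0_\tau]\geq1/K_1\qquad\text{and}\qquad2\eps|\nabla(\psi+w^0_\tau)|\leq K_1\qquad\text{in }D'.
\end{equation}
Let \(w^1_\tau\) and \(\beta_1\) come from Lemma \ref{one} with \(K=K_1\). Put \(\gamma:=1+1/\min\{\beta_0,\beta_1\}\) and
\[w(\zeta):=w^0_{\eps^\gamma}(\zeta)+w^1_{\eps^{\gamma-1}}\Big(\frac{\zeta-\zeta_1}{\eps}\Big),\qquad\chi(\zeta):=\theta\Big(\frac{\zeta-\zeta_1}{\eps}\Big).\]
In \(D'\) the minimum that defines \(r\) is attained for \(i=1\). Outside \(D'\) we have \(|\zeta|\leq3|\zeta-\zeta_1|\), so \(r\asymp r_{\eps^\gamma}\) there. Hence (2) follows from \eqref{first} outside \(D'\), and from \eqref{second}, \eqref{Nsum} and \eqref{oneb} in \(D'\). By \eqref{onea} the derivative bounds in (1) hold, and
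\[e^w\asymp r^{2\beta_0}\quad\text{in }\D\setminus D',\qquad e^w\asymp\eps^{2\beta_0}(r/\eps)^{2\beta_1}\quad\text{in }D'.\]
This gives the remaining claims, because \(2\beta_i\leq1/6\) and \(\beta_i(\gamma-1)\geq1\).
\end{proof}

\section{The proof of Theorem \ref{thm1}}

\subsection{The perturbation}

We write \(q=(z,s)\) with \(z=(x,u)\). For \(0<x<1\) let
\[B(x):=\exp\big(-|\log x|^2\big),\qquad A(x):=B(x)\exp\big(-2|\log x|^{7/4}\big),\]
and let \(A=B=0\) for \(x\leq0\). The scales of the construction are
\[x_k:=e^{-k^2},\qquad\ell_k:=\frac{x_k}{2k^2},\qquad\eps_k:=e^{-28k^3},\qquad d_k:=e^{-k^{7/2}},\]
\[B_k:=B(x_k)=e^{-k^4},\qquad A_k:=A(x_k)=d_k^2B_k.\]
All constants below are independent of \(k\), and all estimates are meant for large \(k\).

The discs \(D_k:=\B((x_k,0),\ell_k)\), \(k\geq2\), in the \(z\)-plane are disjoint. In \(D_k\) we use the variable \(\zeta:=(z-(x_k,0))/\ell_k\in\D\). As functions of \(\zeta\), both \(\log A\) and \(\log B\) have gradient \((1,0)+o(1)\) and Hessian \(o(1)\), uniformly as \(k\to\infty\). Thus they are admissible as \(\psi\) in Lemma \ref{two} (2), and
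\[A\asymp A_k,\qquad B\asymp B_k\qquad\text{in }D_k.\]
Let \(w_k\), \(\chi_k\) and \(r_k\) be the functions of Lemma \ref{two} for \(\eps=\eps_k\). Define
\[E(z):=e^{w_k(\zeta)},\qquad\Theta(z):=\eps_k^{1/2}d_kB_k\,\chi_k(\zeta)\qquad\text{in }D_k,\]
and \(E:=1\), \(\Theta:=0\) outside the discs. Our perturbation is \(v:=v_1+v_2+v_3\), where
\begin{align*}
v_1&:=\big(A(x)+|s|^2B(x)\big)E(z)+s_1\Theta(z),\\
v_2&:=e^x\exp\big(-\big|\log|s|\big|^{5/4}\big),\\
v_3&:=\exp(-1/|q|).
\end{align*}
It is understood that \(v_2=0\) for \(s=0\) and that \(v_3(0)=0\). The term \(v_1\) causes the incompleteness. The term \(v_2\) takes over when \(|s|\) is not very small, and \(v_3\) makes the convexity strict.

The natural length scale in \(D_k\) is \(\varrho(z):=\ell_kr_k(\zeta)\), and
\begin{equation}\label{scale}
e^{-Ck^3}\leq\varrho\leq1.
\end{equation}
For small \(x>0\) we have \(|A^{(j)}|+|B^{(j)}|\leq C_jx^{-2j}B\). Together with Lemma \ref{two} (1) this gives \(|D^jv_1|\leq e^{C_jk^3}B_k\) for \(z\in D_k\), \(|s|\leq1\). Since \(B_k=e^{-k^4}\), we obtain the first of the estimates
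\begin{equation}\label{jets}
|D^jv_1|\leq C_jB(x)^{3/4},\qquad|D^jv_2|\leq C_jv_2^{3/4},\qquad|D^jv_3|\leq C_jv_3^{3/4}\qquad(j\geq0).
\end{equation}
The other two follow by direct differentiation. They hold near the origin, at first off the sets \(x=0\), \(s=0\) and \(q=0\), respectively. The right-hand sides vanish to infinite order on these sets. Hence \(v\) is \(C^\infty\) near the origin, \eqref{jets} holds throughout, and all derivatives of \(v\) vanish at \(0\).

\subsection{Minimal convexity}

\begin{lemma}\label{main}
Near the origin, \(\J v_1\geq B^{5/4}-\frac14v_2\).
\end{lemma}

\begin{proof}
We distinguish three cases.

\medskip\noindent
\underline{\(z\) is in none of the discs.}
If \(x\leq0\), then \(\J v_1=0=B\). If \(x>0\), then \(v_1=A+|s|^2B\) near \(q\), and this function is convex in \(y\). For small \(x\) we have \(\cL A\geq A\) and \(\cL B\geq0\). So \(\J v_1\geq A\geq B^{5/4}\).

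\medskip\noindent
\underline{\(z\in D_k\) and \(|s|\geq\exp(-k^{3.1})\).}
Here \(v_2\geq\exp(-k^{3.875})\), while \(|\J v_1|+B^{5/4}\leq C\exp(-\frac34k^4)\) by \eqref{jets}.

\medskip\noindent
\underline{\(z\in D_k\) and \(|s|<\exp(-k^{3.1})\).}
Write \(d=d_k\), \(\phi:=AE\) and \(\Phi:=BE\). Then
\[v_1=\phi+|s|^2\Phi+s_1\Theta,\qquad\phi\asymp d^2\Phi.\]
By \eqref{Ndef} and parts (1) and (2) of Lemma \ref{two}, both \(f=\phi\) and \(f=\Phi\) satisfy
\begin{equation}\label{strict}
\Delta f-\frac{2f_u^2}{f}\geq\frac{cf}{\varrho^2},\qquad|D^jf|\leq\frac{Cf}{\varrho^j}\quad(j=1,2).
\end{equation}
By parts (1) and (3),
\begin{equation}\label{Theta}
|D^j\Theta|\leq C\eps_k^{1/3}\,d\,\Phi\,\varrho^{-j}\qquad(j=1,2).
\end{equation}
Let \(\xi=(\alpha,\xi')\in\R\times\R^{n-3}\) with \(\sigma_y(\xi)=1\), and put
\[S:=\Phi\,\Big(|\xi'|^2+\alpha^2\,\frac{d^2+|s|^2}{\varrho^2}\Big).\]
The symbol \(o\) will refer to \(k\to\infty\), uniformly in \(q\) and \(\xi\). From \eqref{strict}, \eqref{Theta} and \eqref{scale},
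\[|\partial_xv_1|+|\partial_x^2v_1|\leq C\Phi\,\frac{d^2+|s|^2}{\varrho^2}\qquad\text{and}\qquad\frac{d^2+|s|^2}{\varrho^2}=o(1).\]
Since \(1=(1+o(1))(\alpha^2+|\xi'|^2)\) and \(\tanh x=o(1)\), it follows that
\[\cL v_1=\alpha^2\partial_x^2v_1+o(S).\]
Next,
\[D_y^2v_1(\xi,\xi)=\alpha^2\partial_u^2v_1+4\alpha(\xi'\cdot s)\Phi_u+2\alpha\xi_1'\Theta_u+2\Phi|\xi'|^2.\]
In the sum of these two expressions the terms that contain \(\Theta\) are \(\alpha^2s_1\Delta\Theta\) and \(2\alpha\xi'_1\Theta_u\). Both are \(o(S)\) by \eqref{Theta}. Therefore
\[\cL v_1+D_y^2v_1(\xi,\xi)=\alpha^2\big(\Delta\phi+|s|^2\Delta\Phi\big)+4\alpha(\xi'\cdot s)\Phi_u+2\Phi|\xi'|^2+o(S).\]
For every \(\eta>0\),
\[|4\alpha(\xi'\cdot s)\Phi_u|\leq\frac{2}{1+\eta}\Phi|\xi'|^2+2(1+\eta)\alpha^2|s|^2\frac{\Phi_u^2}{\Phi}.\]
By \eqref{strict} we can fix \(\eta\), independently of \(k\), so that \(\Delta\Phi-2(1+\eta)\Phi_u^2/\Phi\geq c\Phi\varrho^{-2}\). Also \(\Delta\phi\geq cd^2\Phi\varrho^{-2}\). Hence
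\[\cL v_1+D_y^2v_1(\xi,\xi)\geq cS\geq cd^2\Phi\geq c\eps_k^\gamma A_k\geq B^{5/4}.\]
Taking the minimum over \(\xi\) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} (i)]
Near the origin \(v_2\) is convex in \(y\), so \(\J v_2\geq(1-2\tanh x)v_2\geq\frac12v_2\). The Hessian of \(v_3\) is at least \(|q|^{-3}v_3\) times the identity, and \(|Dv_3|=|q|^{-2}v_3\), so \(\J v_3\geq v_3\). By Lemma \ref{main} and the \emph{Superposition} property,
\[\J v\geq B^{5/4}+\tfrac14v_2+v_3.\]
On the other hand, \([v]^2\leq C(B^{3/2}+v_2^{3/2}+v_3^{3/2})\) by \eqref{jets}. Thus \(\J v>C_0[v]^2\) for all small \(q\neq0\). By the \emph{Convexity} property, \(\Omega_v\) is strongly minimally convex at all boundary points near \(p\) other than \(p\). At \(p\) itself, \(\kappa_1+\kappa_2=0\).

It remains to close up the domain, which we do in the standard way. Let \(\varphi(\Psi(q,t)):=v(q)-t\) and \(\varphi_2:=|\cdot-p|^2-R_0^2\). Choose \(R_0\) so small that the preceding conclusions hold in a neighbourhood of \(\overline{\B(p,2R_0)}\), and that the zero sets of \(\varphi\) and \(\varphi_2\) meet transversally, along a compact set \(\Gamma\). At a point of \(\Gamma\), the trace of the Hessian of \(\varphi_1:=e^{M\varphi}-1\) on a 2-plane \(\Lambda\subset\R^n\) is
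\[M\big(\tr_\Lambda D^2\varphi+M\,\big|d\varphi|_\Lambda\big|^2\big).\]
The first term is positive when \(d\varphi|_\Lambda=0\). By compactness we can fix \(M\) so large that the Hessian of \(\varphi_1\) has positive trace on every 2-plane, at all points near \(\Gamma\). The Hessian of \(\varphi_2\) has the same property.

Let \(\eta>0\), and let \(G\) be a smooth, even and convex function with \(G(t)=|t|\) for \(|t|\geq\eta\). In \(\B(p,2R_0)\) consider the regularized maximum
\[\varphi_*:=\tfrac12\big(\varphi_1+\varphi_2+G(\varphi_1-\varphi_2)\big)\geq\max\{\varphi_1,\varphi_2\}.\]
Where \(|\varphi_1-\varphi_2|>\eta\), it is locally equal to \(\varphi_1\) or to \(\varphi_2\). At its other zeros \(|\varphi_1|,|\varphi_2|\leq2\eta\), so these are close to \(\Gamma\) if \(\eta\) is small. There \(d\varphi_*\) is a convex combination of the linearly independent forms \(d\varphi_1\) and \(d\varphi_2\), and \(D^2\varphi_*\) is a convex combination of \(D^2\varphi_1\) and \(D^2\varphi_2\) plus a positive semidefinite form. Consequently \(\{\varphi_*<0\}\subset\B(p,R_0)\) has a smooth boundary, is strongly minimally convex except at \(p\), and coincides with \(\Omega_v\) near \(p\). We let \(\Omega\) be its component that has \(p\) on the boundary.
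\end{proof}

\subsection{The descent to the boundary}

Define the heights and the steps
\[T_k:=A_{k-3},\qquad h_k:=\eps_k^{1/2}A_k,\]
and let \(p_k:=\Psi(0,T_k)\). For large \(k\) these points are in \(\Omega\) and on the inner normal at \(p\). The definitions of the scales give
\begin{equation}\label{heights}
\frac{T_{k+1}}{A_{k-1}}\to\infty,\qquad\frac{T_k}{A_k}\leq e^{13k^3},\qquad T_k+\frac{h_k}{d_k}\leq A_k^{3/4}.
\end{equation}
Let \(q_k:=(x_k,0,0)\). The next lemma describes one circuit.

\begin{lemma}\label{circuit}
If \(T_{k+1}+h_k\leq T\leq T_k\), then
\[\rho_\Omega\big(\Psi(q_k,T),\Psi(q_k,T-h_k)\big)\leq C\eps_k.\]
\end{lemma}

\begin{proof}
We drop the index from \(\ell,\eps,d,h\). Let \(z^0:=(x_k,0)\) and \(z^1:=(x_k+2\eps\ell,0)\) be the centres of the two wells in \(D_k\), and let \(\bfe:=(1,0,\dots,0)\in\R^{n-3}\). Put \(U:=d/\eps\). Then \(|\log U|=(1+o(1))k^{7/2}\), so
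\[U\leq\ell\eps^\gamma\qquad\text{and}\qquad v_2+v_3\leq A_k\quad\text{for }z\in D_k,\ |s|\leq U.\]
For \(v_2\) we used that \(\frac72\cdot\frac54>4\). Since \(E\leq C\) and \(0\leq\Theta\leq h/d\), we get
\begin{equation}\label{horizontal}
v\leq CA_k\qquad\text{for }z\in D_k,\ |s|\leq d.
\end{equation}
If \(|z-z^i|\leq U\), then \(E\leq C\eps^2\) and \(\Theta=ih/d\) by Lemma \ref{two} (4). As \(U^2B_k\eps^2=A_k\), it follows that
\begin{equation}\label{vertical}
v\leq CA_k+i\,\frac{hs_1}{d}\qquad\text{in }\B\big((z^i,0),U\big),\quad i=0,1.
\end{equation}

We apply Proposition \ref{travel} four times, with \(a=A_k\) and the following data.
\[
\begin{array}{c|c|c|c|c}
P & q & q' & R & \lambda\\ \hline
u=0,\ s\in\R\bfe & (z^0,0) & (z^0,d\bfe) & U & T\\
s=d\bfe & (z^0,d\bfe) & (z^1,d\bfe) & \ell & T\\
u=0,\ s\in\R\bfe & (z^1,0) & (z^1,d\bfe) & U & T-h+hs_1/d\\
s=0 & (z^0,0) & (z^1,0) & \ell & T-h
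\end{array}
\]
Each \(P\) is an axial plane. By \eqref{horizontal} and \eqref{vertical}, in each line
\[\lambda-v\geq T_{k+1}-CA_k\geq A_k\qquad\text{on }P\cap\B(q,R).\]
Furthermore \(|q-q'|/R\leq2\eps\), and \(|b|^2/a\leq A_k^{1/2}\leq\eps\) by \eqref{heights}. Hence any two consecutive points of the chain
\[\Psi(z^0,0,T),\ \ \Psi(z^0,d\bfe,T),\ \ \Psi(z^1,d\bfe,T),\ \ \Psi(z^1,0,T-h),\ \ \Psi(z^0,0,T-h)\]
are at minimal distance at most \(C\eps\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} (ii)]
In the disc \(|z|<x_{k-1}\) of the axial plane \(s=0\) we have \(v=AE+v_3\leq CA_{k-1}\). So by \eqref{heights}, Proposition \ref{travel} applies with \(q=0\), \(q'=q_k\), \(R=x_{k-1}\), \(a=A_k\) and any constant \(\lambda=T\in[T_{k+1},T_k]\). It gives
\begin{equation}\label{out}
\rho_\Omega\big(\Psi(0,T),\Psi(q_k,T)\big)\leq C\Big(\frac{x_k}{x_{k-1}}+A_k^{1/2}\Big)\leq Ce^{-2k}.
\end{equation}

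Start at \(p_k\) and go to \(\Psi(q_k,T_k)\) by \eqref{out}. Then use Lemma \ref{circuit}
\[N_k:=\Big\lfloor\frac{T_k-T_{k+1}}{h_k}\Big\rfloor\leq e^{13k^3}\eps_k^{-1/2}\]
times. The total length of these circuits is at most \(Ce^{13k^3}\eps_k^{1/2}=Ce^{-k^3}\), and they end at \(\Psi(q_k,T')\) with \(T_{k+1}\leq T'<T_{k+1}+h_k\). Return to \(\Psi(0,T')\) by \eqref{out}. Finally, \(\Omega\) contains the ball \(\B(p_{k+1},cT_{k+1})\), so by \eqref{ball} the distance from \(\Psi(0,T')\) to \(p_{k+1}\) is at most \(Ch_k/T_{k+1}\leq C\eps_k^{1/2}\). Altogether,
\[\rho_\Omega(p_k,p_{k+1})\leq Ce^{-2k}\]
for all large \(k\), which proves (ii).

The sequence \((p_k)\) is thus a Cauchy sequence for \(\rho_\Omega\). It has no limit in \(\Omega\), because \(\rho_\Omega\) dominates a multiple of the Euclidean distance and \(p_k\to p\in\partial\Omega\).
\end{proof}

\section{Real analytic boundaries}

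We use the following result, which is the case of 2-planes in Theorem 1.1 of \cite{For}.

\begin{theorem}[Forstneri\v c]\label{defining}
A bounded minimally convex domain \(\Omega\subset\R^n\), \(n\geq3\), with smooth boundary has a \(C^2\) defining function \(\varphi\) such that \(\tr_\Lambda D^2\varphi\geq0\) on \(\overline\Omega\) for every 2-plane \(\Lambda\).
\end{theorem}

For such a \(\varphi\), the function \(\varphi\circ f\) is subharmonic whenever \(f\colon\D\to\Omega\) is conformal and harmonic. The idea of combining the resulting mean value inequality with Bernstein's inequality for the first Fourier coefficient is taken from \cite[Section 2]{Edi}.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let \(\delta\) be the signed distance to \(\partial\Omega\), positive in \(\Omega\). It is real analytic near the boundary. By compactness there is an \(\eta\in(0,1/3)\) such that, whenever \(0<\delta(a)<\eta\), the function \(\delta\) extends holomorphically to the ball in \(\C^n\) with centre \(a\) and radius \(\eta\), and the extension is bounded by 1.

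Let \(f\colon\D\to\Omega\) be conformal and harmonic with \(\delta_0:=\delta(f(0))<\eta\). Since \(\delta\asymp-\varphi\) in \(\Omega\), Theorem \ref{defining} shows that the mean value of \(\delta\circ f\) over any circle centred at \(0\) is at most \(C\delta_0\). In the expansion
\[f(te^{i\vartheta})=f(0)+\sum_{j\geq1}t^j\big(c_je^{ij\vartheta}+\overline{c_j}e^{-ij\vartheta}\big)\]
the coefficients are bounded by the diameter of \(\Omega\). So there is a \(t_0=t_0(\Omega)\in(0,1)\) such that the right-hand side is holomorphic in \(t\) for \(|t|<t_0\) and stays in the complex ball of radius \(\eta\) about \(f(0)\). It follows that
\[F(t):=\frac1{2\pi}\int_0^{2\pi}\delta\big(f(te^{i\vartheta})\big)e^{-i\vartheta}\,d\vartheta\]
extends holomorphically to \(|t|<t_0\), with \(|F|\leq1\). Moreover, \(|F(t)|\leq C\delta_0\) for real \(t\), and \(2|F'(0)|=|\nabla(\delta\circ f)(0)|\).

Let \(Q\) be the Taylor polynomial of \(F\) of degree \(N:=\lceil\log_2(1/\delta_0)\rceil\). By Cauchy's estimates, \(|F-Q|\leq2^{-N}\leq\delta_0\) for \(|t|\leq t_0/2\). Thus \(|Q|\leq C\delta_0\) on the interval \([-t_0/2,t_0/2]\). Bernstein's inequality bounds \(|Q'(0)|\) by \(2N/t_0\) times the maximum of \(|Q|\) on this interval, so
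\[|\nabla(\delta\circ f)(0)|\leq C\delta_0\log(1/\delta_0).\]
By \eqref{metric}, this means that
\[|d\delta_a(\xi)|\leq C\,\delta(a)\log\frac1{\delta(a)}\;g_\Omega(a,\xi)\qquad\text{when }0<\delta(a)<\eta.\]
Integrating along paths, we see that \(\log\log(1/\min\{\delta,\eta\})\) is Lipschitz continuous with respect to \(\rho_\Omega\). A Cauchy sequence therefore stays in a compact subset of \(\Omega\), and by \eqref{ball} it converges.
\end{proof}

\begin{thebibliography}{BFGK95}

\bibitem[Bru17]{Bru}
Karl~K. Brustad.
\newblock Superposition of \(p\)-superharmonic functions.
\newblock arXiv preprint, 2017.

\bibitem[BFGK95]{List}
Gregery Buzzard, John~Erik Forn\ae ss, Estela~A. Gavosto, and Steven~G. Krantz.
\newblock The several complex variables problem list.
\newblock arXiv:math/9509202, 1995.

\bibitem[DF23]{DF}
Barbara Drinovec~Drnov\v sek and Franc Forstneri\v c.
\newblock Hyperbolic domains in real Euclidean spaces.
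\newblock {\em Pure Appl. Math. Q.}, 19, 2023. arXiv:2109.06943.

\bibitem[Edi26]{Edi}
Armen Edigarian.
\newblock Kobayashi completeness of pseudoconvex domains: finite type and a smooth counterexample.
\newblock arXiv:2610.28833, 2026.

\bibitem[Fia23]{Fia}
Matteo Fiacchi.
\newblock On the Gromov hyperbolicity of the minimal metric.
\newblock arXiv:2310.14742, 2023.

\bibitem[FL09]{FL}
John~Erik Forn\ae ss and Lina Lee.
\newblock Asymptotic behavior of the Kobayashi metric in the normal direction.
\newblock {\em Math. Z.}, 261, 2009.

\bibitem[For22]{For}
Franc Forstneri\v c.
\newblock Every smoothly bounded \(p\)-convex domain in \(\R^n\) admits a \(p\)-plurisubharmonic defining function.
\newblock {\em Bull. Sci. Math.}, 175, 2022. arXiv:2111.08113.

\bibitem[FK24]{FK}
Franc Forstneri\v c and David Kalaj.
\newblock Schwarz--Pick lemma for harmonic maps which are conformal at a point.
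\newblock {\em Anal. PDE}, 17, 2024.

\bibitem[HL13]{HL}
F.~Reese Harvey and H.~Blaine Lawson, Jr.
\newblock \(p\)-convexity, \(p\)-plurisubharmonicity and the Levi problem.
\newblock {\em Indiana Univ. Math. J.}, 62, 2013.

\end{thebibliography}

\end{document}
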